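\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\Hop}{\hat H}
\newcommand{\Xop}{\hat X}
\newcommand{\Iop}{\hat I}
\newcommand{\Pop}{\hat P}
\newcommand{\Mop}{\hat M}
\newcommand{\rop}{\hat\rho}
\newcommand{\sop}{\hat\sigma}
\newcommand{\Fid}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$}

\begin{document}

\title{Sharp Fidelity Guarantees for Noise Resistant Control with Dynamical Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single measure $Q$, computed from the noiseless dynamical invariant, is shown to guarantee a fidelity of at least $(4-Q)/(4+Q)$ under white noise of any strength. The bound holds in every dimension and for mixed states, and no better function of $Q$ exists. We also prove a converse for static noise and pure states: among all controls of bounded amplitude and any duration, the smallest infidelity equals the smallest $Q$ up to explicit second-order terms. For commuting noise sources the minimization is solved exactly by a shortest path in the graph of dephasing rates. The results are applied to the inversion of a two-level system and of a large spin, and to the expansion of coherent and thermal states in a harmonic trap.
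\end{abstract}

\section{Introduction}

Shortcuts to adiabaticity (STA) connect two given states along infinitely many paths, and noise does not damage all of these paths equally. Levy, Kiely, Muga, Kosloff and Torrontegui \cite{levy18} proposed to select the path by aligning the dynamical invariant with the noise operators. They introduced two measures of misalignment, $\mathcal{O}$ and $\mathcal{A}$, and found in examples that reducing them raises the fidelity. The method was meant to reach the strong noise regime without solving the noisy dynamics. However, it gives no inequality between the measures and the fidelity, and no estimate of how much better another control could do.

Quantitative design criteria are mostly perturbative. To first order the infidelity is the integrated variance of the noise operators along the ideal trajectory. This is the noise sensitivity of \cite{ruschhaupt12,lu13}. It is also the functional with which Cangemi \textit{et al} \cite{cangemi} extended \cite{levy18} to general master equations, and it underlies recent studies of robust algorithms and gates \cite{garcia,kadioglu,hao,patra}. Lower bounds on the purity loss of controlled systems have likewise been derived at leading order \cite{khasin,kallush}.

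Non-perturbative fidelity bounds exist in other forms. That of Funo, Lambert and Nori \cite{funo} concerns counterdiabatic driving of a spin in a bosonic bath. The main bound of Kobayashi \cite{kobayashi} requires noise operators whose square is proportional to the identity, and does not depend on the path. The speed limit of Yadin, Imai and G\"uhne \cite{yadin} is general, but is evaluated along the perturbed trajectory.

Here we obtain two results which, to our knowledge, are new. (i) The first-order sensitivity, with the variance replaced by the quantum Fisher information for mixed states, bounds the infidelity at \emph{all} noise strengths. We determine the best possible bound of this kind. (ii) For static noise, minimizing it is nearly optimal among \emph{all} bounded controls, including those that are not shortcuts. In this comparison the dimension, the duration and the norms of the noise operators do not enter the error terms.

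As in \cite{levy18}, the state obeys ($\hbar=1$)
\beq
\label{eq:me}
\frac{d\rop}{dt}=-i[\Hop(t),\rop]+\Lin\rop,\qquad
\Lin\rop=-\sum_k\eta_k[\Xop_k(t),[\Xop_k(t),\rop]],
\eeq
with $\eta_k>0$ and Hermitian $\Xop_k(t)$. All operators are piecewise continuous in time, and the dimension is finite except where an oscillator is treated. We write
\beq
\Fid=\tr\sqrt{\sqrt{\rop(t_f)}\,\rop_{tar}\sqrt{\rop(t_f)}},\qquad \eps=1-\Fid^2
\eeq
for the fidelity and the infidelity. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$.

Section \ref{sec:main} contains the general results and their proofs. Sections \ref{sec:tls}, \ref{sec:spin} and \ref{sec:ho} treat the two-level system, a large spin and the harmonic oscillator. Section \ref{sec:disc} discusses the limits of the approach. The appendices prove sharpness and cover non-Hermitian and unbounded noise operators.

\section{Dynamical invariant and guaranteed fidelity}
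\label{sec:main}

\subsection{The noise measure}

A dynamical invariant $\Iop(t)=\sum_l\lambda_l\ketbra{\phi_l(t)}{\phi_l(t)}$ satisfies $i\partial_t\Iop=[\Hop,\Iop]$. Its eigenvalues are constant, and its eigenvectors can be chosen to solve the Schr\"odinger equation \cite{lewis}. Without noise, a state diagonal in this basis evolves as
\beq
\rop_{id}(t)=\sum_lp_l\ketbra{\phi_l(t)}{\phi_l(t)}
\eeq
with constant $p_l$. Every initial state is covered, because $\rop_{id}$ is itself an invariant. We call the protocol an \emph{exact shortcut} if $\rop_{id}(t_f)=\rop_{tar}$. Define
\beq
\label{eq:Q}
Q=\int_0^{t_f}V\,dt,\qquad
V=\sum_k\eta_k\sum_{l,m}\frac{(p_l-p_m)^2}{p_l+p_m}\,|\bra{\phi_l}\Xop_k\ket{\phi_m}|^2,
\eeq
where terms with $p_l=p_m=0$ are omitted. The inner sum is half the quantum Fisher information of $\rop_{id}$ with respect to $\Xop_k$. For a pure state $\Pop=\ketbra{\psi}{\psi}$,
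\beq
\label{eq:Vpure}
V(\Pop)=2\sum_k\eta_k\,\mathrm{Var}_\psi(\Xop_k)=\sum_k\eta_k\|[\Xop_k,\Pop]\|_2^2 ,
\eeq
and $Q$ is the familiar first-order infidelity.

\subsection{Fidelity under noise of arbitrary strength}

\begin{theorem}
\label{th:bound}
Every exact shortcut, for a pure or a mixed state, satisfies
\beq
\label{eq:bound}
\Fid\ge\frac{4-Q}{4+Q},\qquad\mbox{and in particular}\qquad \eps\le Q .
\eeq
For a pure state of a two-level system,
\beq
\label{eq:qubit}
\Fid^2\ge\frac{1}{1+Q}.
\eeq
Both bounds are sharp. For $0<q\le4$, the infimum of $\Fid$ over all systems and shortcuts with $Q\le q$ is $(4-q)/(4+q)$. For $q>0$, the infimum of $\Fid^2$ over pure two-level problems with $Q\le q$ is $1/(1+q)$.
\end{theorem}

The proof rests on a lemma about damped vectors. It is a continuous-time version of the argument of O'Donnell and Venkateswaran \cite{odonnell} for Gao's quantum union bound \cite{gao}, which concerns sequences of projective measurements.

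\begin{lemma}
\label{lem}
Let $\dot\psi=-i\Hop\psi$ and $\dot\chi=-i\Hop\chi-\frac12\Mop\chi$, where $\Hop(t)$ is Hermitian, $\Mop(t)\ge0$, and $\chi(0)=\psi(0)$ is a unit vector. Put $q=\int_0^{t_f}\bra{\psi}\Mop\ket{\psi}dt$. Then
\beq
x\equiv\mathrm{Re}\,\langle\psi(t_f)|\chi(t_f)\rangle\ge\frac{4-q}{4+q}.
\eeq
\end{lemma}

\noindent\textit{Proof:} The equations of motion give
\beq
\fl
1-x=\frac12\int_0^{t_f}\mathrm{Re}\,\bra{\psi}\Mop\ket{\chi}\,dt,\qquad
\int_0^{t_f}\bra{\chi}\Mop\ket{\chi}\,dt=1-\|\chi(t_f)\|^2\le1-x^2 .
\eeq
The Cauchy--Schwarz inequality for the positive form $\int\bra{\cdot}\Mop\ket{\cdot}dt$ then yields $(1-x)^2\le q(1-x^2)/4$. If $x<1$, divide by $1-x$ and solve for $x$. If $x=1$ there is nothing to prove. \proofend

\medskip
\noindent\textit{Proof of Theorem \ref{th:bound}:} Purify the noiseless state as $\ket{\Psi(t)}=\sum_l\sqrt{p_l}\,\ket{\phi_l(t)}\ket{l}$. On the ancilla define the Hermitian operators
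\beq
\label{eq:Y}
\bra{m}\hat Y_k\ket{l}=\frac{2\sqrt{p_lp_m}}{p_l+p_m}\,\bra{\phi_l}\Xop_k\ket{\phi_m},
\eeq
and set $\hat Z_k=\Xop_k\otimes1-1\otimes\hat Y_k$. Optimizing an ancilla generator in this way is a standard device in quantum metrology \cite{fujiwara,escher}. The component of $\hat Z_k\ket{\Psi}$ along $\ket{\phi_l}\ket{m}$ is
\beq
\sqrt{p_m}\;\frac{p_m-p_l}{p_l+p_m}\,\bra{\phi_l}\Xop_k\ket{\phi_m}.
\eeq
Summing the squared moduli and symmetrizing in $l,m$ gives
\beq
\bra{\Psi}\Mop\ket{\Psi}=V,\qquad \Mop\equiv2\sum_k\eta_k\hat Z_k^2 .
\eeq

Let $\hat\Sigma(t)$ solve (\ref{eq:me}) on the joint space, with Hamiltonian $\Hop\otimes1$, noise operators $\hat Z_k$ and initial state $\ket{\Psi(0)}$. For any $\hat C$, the ancilla trace obeys $\tr_A[\hat Z_k,\hat C]=[\Xop_k,\tr_A\hat C]$. Hence $\tr_A\hat\Sigma$ is the true noisy state $\rop$. The joint equation reads
\beq
\label{eq:jump}
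\frac{d\hat\Sigma}{dt}=-i[\Hop\otimes1,\hat\Sigma]-\frac12\{\Mop,\hat\Sigma\}+2\sum_k\eta_k\hat Z_k\hat\Sigma\hat Z_k .
\eeq
Its last term is positive, so Duhamel's formula gives $\hat\Sigma\ge\ketbra{\chi}{\chi}$, where $\chi$ is the damped vector of Lemma \ref{lem}. The fidelity does not decrease under a partial trace. Therefore, at $t_f$,
\beq
\Fid\ge\sqrt{\bra{\Psi}\hat\Sigma\ket{\Psi}}\ge|\langle\Psi|\chi\rangle|\ge\frac{4-Q}{4+Q}.
\eeq
For $Q\le4$ this implies $\eps\le Q/(1+Q/4)^2\le Q$. For $Q>4$ the inequality $\eps\le Q$ is trivial.

For a two-level system we may take $\Xop_k=\mathbf{u}_k\cdot\hat{\boldsymbol\sigma}$. The Bloch vector $\mathbf{r}$ is rotated by the Hamiltonian and damped by the term $-\frac12M\mathbf{r}$, with
\beq
\label{eq:Mbloch}
M=8\sum_k\eta_k\left(|\mathbf{u}_k|^2-\mathbf{u}_k\mathbf{u}_k^T\right)\ge0 .
\eeq
The noiseless unit Bloch vector $\mathbf{n}$ satisfies $\mathbf{n}\cdot M\mathbf{n}=4V$. Lemma \ref{lem} with $q=4Q$ gives $\mathbf{n}\cdot\mathbf{r}\ge(1-Q)/(1+Q)$ at $t_f$. Since $\Fid^2=(1+\mathbf{n}\cdot\mathbf{r})/2$, this is (\ref{eq:qubit}). Sharpness is proved in \ref{app:sharp}. \proofend

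\medskip
The measures of \cite{levy18} do not refer to the state, and Theorem \ref{th:bound} has a version with this property. Suppose the eigenvalues of $\Iop$ are separated by at least $\Delta_I>0$. For $l\ne m$ we have $(p_l-p_m)^2/(p_l+p_m)\le1\le(\lambda_l-\lambda_m)^2/\Delta_I^2$. Thus, for all populations $p_l$ at once,
\beq
\label{eq:stateindep}
\eps\le Q\le\frac{1}{\Delta_I^2}\sum_k\eta_k\int_0^{t_f}\|[\Xop_k,\Iop]\|_2^2\,dt .
\eeq
The commutator enters squared here, whereas $\mathcal{A}$ is built from its first power.

\subsection{Optimality among all controls}

For an individual protocol $Q$ can greatly overestimate the error. A two-level system left at polar angle $G$ under $\sop_z$ noise has $Q=2\eta t_f\sin^2G$, while $\eps\le\frac12\sin^2G$ at all times. One might therefore expect protocols with large $Q$ to outperform the minimizer of $Q$. The next theorem shows that they can gain very little.

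From here to the end of the section the $\Xop_k$ are time independent, though not necessarily commuting. The initial and target states are pure, with projectors $\Pop_i$ and $\Pop_f$, and the controls obey $\|\Hop(t)\|\le v$. Put
\beq
V_i=V(\Pop_i),\qquad V_f=V(\Pop_f),\qquad b=\frac{V_i^2+V_f^2}{8v^2}.
\eeq
The constant $b$ vanishes when both end states are eigenstates of the noise operators.

\begin{theorem}
\label{th:converse}
Suppose that some control with $\|\Hop(t)\|\le v$ reaches infidelity $\eps<1/2$ at time $t_f$ under (\ref{eq:me}). Then there is an exact shortcut from $\Pop_i$ to $\Pop_f$, with the same amplitude bound, whose measure $Q'$ and duration $t'$ satisfy
\beq
\label{eq:converse}
Q'\le\frac{\eps+b}{(1-2\eps)^3},\qquad
|(1-2\eps)t'-t_f|\le\frac{\sqrt\eps}{v}+\frac{V_i}{4v^2}.
\eeq
\end{theorem}

\noindent\textit{Proof:} The invariant of the new protocol will be the leading eigenprojector of the noisy state. The difficulty is that the noise itself may move this projector quickly. Step 1 controls that motion by a total time derivative.

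\textit{Step 1: speed of the noisy state.} The map $-\Lin$ is symmetric and positive for the inner product $(\hat A,\hat C)=\tr(\hat A\hat C)$ on Hermitian operators. Let
\beq
E=-(\rop,\Lin\rop)=\sum_k\eta_k\|[\Xop_k,\rop]\|_2^2,\qquad \hat u=-i[\Hop,\rop].
\eeq
Denote the eigenvalues of $\rop$ by $\mu_1\ge\mu_2\ge\dots\ge0$. In its eigenbasis,
\beq
\|\hat u\|_2^2=\sum_{l,m}|H_{lm}|^2(\mu_l-\mu_m)^2\le2\tr(\Hop^2\rop^2)\le2v^2 .
\eeq
Because $\Lin$ is constant, $\dot E=-2(\Lin\rop,\hat u)-2\|\Lin\rop\|_2^2$. Completing the square gives $\dot E\le\|\hat u\|_2^2/2\le v^2$. Moreover,
\beq
\|\dot{\rop}\|_2^2=\|\hat u\|_2^2-\dot E-\|\Lin\rop\|_2^2\le2v^2-\dot E\le2\Big(v-\frac{\dot E}{4v}\Big)^2 .
\eeq
Hence
\beq
\label{eq:w}
\frac{\|\dot{\rop}\|_2}{\sqrt2}\le w\equiv v-\frac{\dot E}{4v},\qquad w\ge\frac{3v}{4}.
\eeq
With $a=\int_0^{t_f}E\,dt$ and $E_f=E(t_f)$, and noting that $E(0)=V_i$,
\beq
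\label{eq:part1}
\int_0^{t_f}Ew\,dt=va+\frac{V_i^2-E_f^2}{8v}.
\eeq

\textit{Step 2: completing the path.} The purity obeys $d\tr\rop^2/dt=-2E$, so $\tr\rop(t_f)^2=1-2a$. It follows that
\beq
\delta^2\equiv\frac12\|\rop(t_f)-\Pop_f\|_2^2=\eps-a .
\eeq
Extend $\rop(t)$ to the time $t_1=t_f+\delta/v$ by linear interpolation from $\rop(t_f)$ to $\Pop_f$. On this segment set $w=v$, so that $\|\dot{\rop}\|_2/\sqrt2\le w$ still holds. Since $E$ is a convex function of $\rop$,
\beq
\fl
\int_{t_f}^{t_1}Ew\,dt\le\frac{\delta(E_f+V_f)}{2}\le v\delta^2+\frac{(E_f+V_f)^2}{16v}\le v\delta^2+\frac{E_f^2+V_f^2}{8v}.
\eeq
Adding (\ref{eq:part1}), the terms in $E_f$ cancel and
\beq
\label{eq:total}
\int_0^{t_1}Ew\,dt\le v(\eps+b).
\eeq

\textit{Step 3: the leading eigenprojector.} The propagator of (\ref{eq:me}) is positive and preserves the identity. The operator inequality $\rop(t)\le\mu_1(t)$ therefore implies $\rop(t_f)\le\mu_1(t)$, and so $\mu_1(t)\ge1-\eps$ for $t\le t_f$. On the added segment $\mu_1\ge\tr(\rop\Pop_f)\ge1-\eps$ as well. Thus $\mu_1-\mu_m\ge g\equiv1-2\eps$ for all $m>1$.

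The eigenprojector $\Pop(t)$ of $\mu_1$ is then continuous and piecewise continuously differentiable, and it runs from $\Pop_i$ to $\Pop_f$. In the eigenbasis of $\rop$, the first-order formula for the derivative of an eigenvector gives
\beq
\label{eq:Pspeed}
\|\dot{\Pop}\|_2^2=2\sum_{m>1}\frac{|(\dot{\rop})_{m1}|^2}{(\mu_1-\mu_m)^2}\le\frac{\|\dot{\rop}\|_2^2}{g^2}\le\frac{2w^2}{g^2}.
\eeq
In the same basis,
\beq
\label{eq:VE}
\fl
V(\Pop)=2\sum_k\eta_k\sum_{m>1}|(X_k)_{m1}|^2\le\frac{1}{g^2}\sum_k\eta_k\sum_{l,m}(\mu_l-\mu_m)^2|(X_k)_{lm}|^2=\frac{E}{g^2}.
\eeq

\textit{Step 4: inverse engineering.} Introduce a new time by $d\tau=w\,dt/(gv)$, and take Kato's Hamiltonian \cite{kato}
\beq
\label{eq:kato}
\Hop'=i\,[d\Pop/d\tau,\Pop].
\eeq
It has $\Pop$ as an invariant, and $\|\Hop'\|=\|d\Pop/d\tau\|_2/\sqrt2\le v$ by (\ref{eq:Pspeed}). Equations (\ref{eq:VE}) and (\ref{eq:total}) give $Q'=\int V\,d\tau\le(\eps+b)/g^3$.

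The duration satisfies $gt'-t_f=\delta/v+(V_i-E_f)/(4v^2)$, with $0\le\delta\le\sqrt\eps$. From $\dot E\le v^2$ we get $E_f^2\le V_i^2+2v^2a$, so $0\le E_f\le V_i+v\sqrt{2\eps}$. The second inequality in (\ref{eq:converse}) follows. \proofend

\medskip
The two theorems reduce the noisy control problem to geometry. Let $ds=\|d\Pop\|_2/\sqrt2$ be the Fubini--Study line element, and define
\beq
\label{eq:Qstar}
Q_*=\frac1v\inf\int V(\Pop)\,ds ,
\eeq
where the infimum runs over pure-state paths from $\Pop_i$ to $\Pop_f$. A noiseless state moves at speed $\Delta H\le v$ \cite{anandan}, and (\ref{eq:kato}) traverses any path at speed $v$. So $Q_*$ is the infimum of $Q$ over exact shortcuts. A related length appears in the slow-driving analysis of dephasing in the energy basis by Avron \textit{et al} \cite{avron}.

\begin{corollary}
\label{cor}
Let $\eps_*$ be the infimum of the infidelity over all durations and all controls with $\|\Hop(t)\|\le v$. For any noise strength,
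\beq
\label{eq:twosided}
\frac{Q_*-b}{1+6Q_*}\le\eps_*\le Q_* .
\eeq
\end{corollary}

\noindent\textit{Proof:} The upper bound is Theorem \ref{th:bound}. For a control with $\eps<1/2$, Theorem \ref{th:converse} gives $\eps+b\ge(1-2\eps)^3Q_*\ge(1-6\eps)Q_*$, which rearranges to the lower bound. For $\eps\ge1/2$ the lower bound is trivial, because it is less than $1/6$. \proofend

\medskip
The term $b$ accounts for the gain from stopping short of a noisy target. Its coefficient cannot be reduced (\ref{app:sharp}).

\subsection{Commuting noise sources}

Let the $\Xop_k$ share an eigenbasis, $\Xop_k\ket{j}=x_{kj}\ket{j}$. The coherence between levels $j$ and $l$ decays at the rate
\beq
\Gamma_{jl}=\sum_k\eta_k(x_{kj}-x_{kl})^2 .
\eeq
Regard these rates as edge lengths of the complete graph on the levels.

\begin{theorem}
\label{th:path}
Let the initial and target states belong to this basis, and let $D$ be the length of a shortest path between them in the graph. Then $b=0$ and
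\beq
\label{eq:path}
Q_*=\frac{\pi D}{8v}.
\eeq
The value is attained by successive $\pi$ pulses of full amplitude along a shortest path.
\end{theorem}

\noindent\textit{Proof:} For a pure state with populations $\pi_j$, equation (\ref{eq:Vpure}) gives $V=\sum_{j,l}\Gamma_{jl}\pi_j\pi_l$. Let $D_j$ be the graph distance from the initial level to $j$. The triangle inequality gives $\Gamma_{jl}\ge|D_j-D_l|$. For $r>0$ define $\theta_r\in[0,\pi/2]$ by $\sin^2\theta_r=\sum_{j:D_j>r}\pi_j$. Then
\beq
V\ge\sum_{j,l}|D_j-D_l|\,\pi_j\pi_l=\int_0^\infty2\sin^2\theta_r\cos^2\theta_r\,dr .
\eeq
The angle $\theta_r$ is the Fubini--Study distance to the span of the levels with $D_j\le r$, so $|d\theta_r|\le ds$. For $0<r<D$ it passes from $0$ to $\pi/2$ along any admissible path. Therefore
\beq
\int V\,ds\ge D\int_0^{\pi/2}2\sin^2\theta\cos^2\theta\,d\theta=\frac{\pi D}{8}.
\eeq
Conversely, the pulse $v(\ketbra{j}{l}+\ketbra{l}{j})$ transfers $j$ to $l$ in time $\pi/(2v)$. During it $V=2\Gamma_{jl}\sin^2(vt)\cos^2(vt)$, so it contributes $\pi\Gamma_{jl}/(8v)$ to $Q$. Summing along a shortest path gives equality. \proofend

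\medskip
Corollary \ref{cor} and Theorem \ref{th:path} remain valid here if an arbitrarily large diagonal Hamiltonian is added to the control. Passing to its rotating frame changes neither the noise, nor the end states, nor the norm of the control. Also, $\Fid$ depends continuously on $\Hop$ in the norm $\int\|\Hop\|dt$. The pulses can thus be smoothed, and the frictionless conditions $[\Hop,\Iop]=0$ restored at the ends, at arbitrarily small cost.

\section{Two-level system}
\label{sec:tls}

Consider population inversion with $\Iop\propto\mathbf{n}\cdot\hat{\boldsymbol\sigma}$, where $\mathbf{n}$ has polar angle $G(t)$ and azimuth $B(t)$, and $G$ goes from $\pi$ to $0$.

\subsection{Single noise source}

For $\Xop=\sop_z$ we have $Q=2\eta_z\int\sin^2G\,dt$. The corresponding measure of \cite{levy18} is $\mathcal{A}_z=t_f^{-1}\int|\sin G|\,dt$, so (\ref{eq:qubit}) gives
\beq
\Fid^2\ge\frac{1}{1+2\eta_z\int_0^{t_f}\sin^2G\,dt}\ge\frac{1}{1+2\eta_zt_f\mathcal{A}_z}.
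\eeq
This proves the observation made there that the fidelity approaches one as $\mathcal{A}_z\to0$.

Now take $\Hop=(\Delta\sop_z+\Omega\sop_x)/2$ with $|\Omega|\le\Omega_m$ and unrestricted detuning $\Delta$. Theorem \ref{th:path} applies with $D=4\eta_z$ and $v=\Omega_m/2$, and yields
\beq
\frac{\pi\eta_z}{\Omega_m+6\pi\eta_z}\le\eps_*\le\frac{\pi\eta_z}{\Omega_m+\pi\eta_z}.
\eeq
The upper bound is met by a flat $\pi$ pulse, which Lu \textit{et al} \cite{lu13} identified as the least sensitive protocol at first order.

\subsection{Multiple noise sources}

With both $\sop_z$ and $\sop_x$ noise,
\beq
\fl
V=2\eta_z\sin^2G+2\eta_x(1-\sin^2G\cos^2B)\ge2\eta_z\sin^2G+2\eta_x\cos^2G .
\eeq
Also $ds\ge|dG|/2$, and both inequalities are equalities on the meridian $B=0$. Hence (\ref{eq:twosided}) holds with
\beq
Q_*=\frac{\pi(\eta_z+\eta_x)}{2v},\qquad b=\frac{\eta_x^2}{v^2}.
\eeq
The minimizing control is $\pm v\sop_y$. The lower bound applies equally when only $\sop_z$ and $\sop_x$ controls are available.

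For several sources, \cite{levy18} recommends minimizing the average of the single-source measures, weighted by strength. This can select the wrong path. Take two sources of equal strength $\eta$ whose unit axes make an angle $0<\alpha<\pi/2$, with fixed $t_f$ and no amplitude bound. Let $\vartheta_k$ be the angle between $\mathbf{n}$ and $\mathbf{u}_k$.

The averaged $\mathcal{A}$ has integrand $(\sin\vartheta_1+\sin\vartheta_2)/2$, and $\sin\vartheta_k=\|\mathbf{n}\mathbf{n}^T-\mathbf{u}_k\mathbf{u}_k^T\|_2/\sqrt2$. By the triangle inequality it is minimal on one of the two axes, where $V=2\eta\sin^2\alpha$. The minimum of $V$ lies instead on the bisector, where $V_{min}=2\eta(1-\cos\alpha)$. The averaging rule thus inflates $Q$ by the factor $1+\cos\alpha$.

The bisector is in fact optimal at every noise strength. By (\ref{eq:Mbloch}), $d\ln|\mathbf{r}|/dt\le-2V_{min}$, so $\Fid^2\le(1+e^{-2V_{min}t_f})/2$. The bisector is an eigenvector of $M$, so this value is approached by rotating onto it quickly, waiting, and rotating to the target.

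\section{Large spin}
\label{sec:spin}

Consider the inversion $\ket{-J}\to\ket{J}$ of a spin $J=N/2$ under the noise $\Xop=\hat J_z$. The rates are $\Gamma_{jl}=\eta(j-l)^2$, so the shortest path visits every level and $D=\eta N$. Sequences of $\pi$ pulses are a standard way to climb a ladder \cite{schirmer}. Here they are certified against all competing controls:
\beq
\frac{Q_*}{1+6Q_*}\le\eps_*\le Q_*,\qquad Q_*=\frac{\pi\eta N}{8v},\qquad t_f=\frac{\pi N}{2v}.
\eeq
The usual expansion parameter of this protocol is $\eta\|\hat J_z\|^2t_f=N^2Q_*$, and it need not be small. For $N=100$ and $Q_*=10^{-3}$ it equals $10$, yet the bounds fix the optimal infidelity to within $0.6\%$.

Invariants in the SU(2) algebra do much worse. With $\Hop=\mathbf{h}\cdot\hat{\mathbf{J}}$ the state remains spin coherent, $V=\eta J\sin^2G$, and $|\dot G|\le v/J$. Every such shortcut therefore has $Q\ge\pi\eta J^2/(2v)=NQ_*$. The ladder reduces $Q$ by a factor $N$, with the same Hamiltonian norm and the same duration as the fastest rigid rotation.

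\section{Quantum harmonic oscillator}
\label{sec:ho}

Let $\Hop=\hat p^2/(2m)+m\omega^2(t)\hat q^2/2$ and $\omega(0)=\omega_0$. The invariant is fixed by a scaling function $\rho(t)>0$ that solves $\ddot\rho+\omega^2\rho=\omega_0^2/\rho^3$, with $\rho(0)=1$ and $\dot\rho(0)=0$ \cite{lewis,chen}. In the interaction picture,
\beq
\label{eq:qI}
\hat q_I(t)=\frac{\rho(t)}{\sqrt{2m\omega_0}}\left(\hat ae^{-i\varphi}+\hat a^\dagger e^{i\varphi}\right),\qquad
\varphi=\omega_0\int_0^t\frac{dt'}{\rho^2}.
\eeq
We use that (\ref{eq:me}) is the average over a stochastic Hamiltonian $\sqrt{2\eta}\,\xi(t)\Xop$, where $\xi$ is unit white noise.

\subsection{Coherent states}

For position monitoring, $\Xop=\hat q$, a coherent state has
\beq
Q=\frac{\eta}{m\omega_0}\int_0^{t_f}\rho^2\,dt .
\eeq
Each noise realization displaces the state by $\zeta=-i\sqrt{\eta/(m\omega_0)}\int\rho e^{i\varphi}\xi\,dt$. This is a centered complex Gaussian variable with $\mathbb{E}|\zeta|^2=Q$ and $R\equiv|\mathbb{E}\zeta^2|\le Q$. Its principal variances are $(Q\pm R)/2$, so $\Fid^2=\mathbb{E}e^{-|\zeta|^2}=[(1+Q)^2-R^2]^{-1/2}$. Consequently
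\beq
\label{eq:coh}
\frac{1}{1+Q}\le\Fid^2\le\frac{1}{\sqrt{1+2Q}},
\eeq
and a small $Q$ is both necessary and sufficient for high fidelity.

The overlap minimized in \cite{levy18} is $S_n=t_f^{-1}\int dt\int dq\,|\phi_n(q,t)|$, which is proportional to $\int\sqrt\rho\,dt$. It gives no such guarantee. Start in the ground state and fix $t_f$. For small $\delta$, let $\rho=1/\delta$ during an interval of length $\delta t_f$, and $\rho=\delta$ otherwise. Join these values to each other and to the boundary data by smooth ramps of duration $\delta^2t_f$ with $0<\rho\le1/\delta$. This defines a real, though at times negative, $\omega^2(t)$. As $\delta\to0$, $S_n=O(\sqrt\delta)$ tends to its infimum. At the same time $Q\ge\eta t_f/(m\omega_0\delta)$, so the fidelity tends to zero by (\ref{eq:coh}).

\subsection{Thermal states}

For frequency noise, $\Xop=\hat q^2$, take $p_l=(1-r)r^l$ with $r=e^{-\beta_0\omega_0}$. Only the elements with $|l-m|=2$ contribute to (\ref{eq:Q}):
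\beq
V=2\eta\Big(\frac{\rho^2}{2m\omega_0}\Big)^2\frac{(1-r^2)^2}{1+r^2}\sum_l(l+1)(l+2)p_l .
\eeq
The sum equals $2/(1-r)^2$, and therefore
\beq
\label{eq:thermal}
Q=\frac{\eta}{m^2\omega_0^2}\left(1+\frac{1}{\cosh\beta_0\omega_0}\right)\int_0^{t_f}\rho^4\,dt .
\eeq
The bound (\ref{eq:bound}) holds with this $Q$ (\ref{app:unbounded}). It applies to the exact final state, which is in general not Gaussian. Since the bracket lies between $1$ and $2$, a trap designed to make $\int\rho^4dt$ small protects thermal states of every temperature. Using the variance of $\hat q^2$ in place of the Fisher information would lose this property, because that variance grows as the square of the occupation number.

\section{Discussion}
\label{sec:disc}

The design principle of \cite{levy18} becomes quantitative once its measures are replaced by $Q$. The noiseless invariant then certifies the fidelity at any noise strength, through the best possible function of $Q$. For static noise it also determines the best performance of any bounded control, up to the gap in (\ref{eq:twosided}).

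Theorem \ref{th:bound} is the more general result. It allows time-dependent and control-dependent noise, mixed states and any restriction on the Hamiltonian. For pure states it extends to non-Hermitian noise operators, provided an explicit term is added to the control (\ref{app:lindblad}). Without that term the first-order functional can vanish while the fidelity is arbitrarily small.

Theorem \ref{th:converse} needs pure end states and static Hermitian noise. A slowly turning noise operator can transport the state with no Hamiltonian at all, so some restriction of this kind is unavoidable. The shortcut it constructs may also use couplings that a given experiment lacks. In that case the lower bound in (\ref{eq:twosided}) remains true but need not be approached. We have not determined the second-order term of $\eps_*$, nor the sharp form of (\ref{eq:bound}) at a fixed dimension above two. Noise with memory is outside the scope of these proofs.

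\appendix

\section{Sharpness of the bounds}
\label{app:sharp}

\textit{Lemma \ref{lem}.} Fix $q>0$ and set $c=4/(4+q)$ and $x_q=(4-q)/(4+q)$. In a real plane define
\begin{eqnarray}
\mathbf{z}(t)=\left(c+(1-c)\cos t,\;(1-c)\sin t\right),\nonumber\\
\mathbf{a}(t)=(\sin t,-\cos t),\qquad \gamma(t)=\frac{q}{2\sin t}.
\end{eqnarray}
Then $\mathbf{a}\cdot\mathbf{z}=c\sin t$, and so $\dot{\mathbf{z}}=-\frac12\gamma\,\mathbf{a}(\mathbf{a}\cdot\mathbf{z})$ for $0<t<\pi$. The path runs from $\mathbf{z}(0)=\mathbf{e}\equiv(1,0)$ to $\mathbf{z}(\pi)=x_q\mathbf{e}$ at speed less than one.

Take $\Hop=0$ and $\Mop=\gamma\,\mathbf{a}\mathbf{a}^T$ on the interval $[\delta,\pi-\delta]$, with $\chi(\delta)=\mathbf{e}$. The damped evolution is a contraction, so $\chi$ stays within $\delta$ of $\mathbf{z}$. Hence
\beq
\label{eq:semi}
\|\chi(\pi-\delta)-x_q\mathbf{e}\|\le2\delta,\qquad
\int_\delta^{\pi-\delta}\mathbf{e}\cdot\Mop\mathbf{e}\,dt=q\cos\delta\le q .
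\eeq

\textit{Equation (\ref{eq:qubit}).} Identify the plane with a plane through the center of the Bloch ball. Use one noise source, with $\mathbf{u}(t)$ in that plane, $\mathbf{u}\perp\mathbf{a}$ and $8\eta|\mathbf{u}|^2=\gamma$. The matrix (\ref{eq:Mbloch}) restricts to $\gamma\,\mathbf{a}\mathbf{a}^T$. Thus $Q\le q/4$, and $\Fid^2\to(1+x_q)/2=1/(1+q/4)$ as $\delta\to0$.

\textit{Equation (\ref{eq:bound}).} Let $q\le4$, and regard the plane as a subspace of the Hilbert space, with initial and target state $\ket{\mathbf{e}}$. Add $n$ orthogonal levels $\ket{f_k}$ and take
\beq
\sqrt{2\eta_k}\,\Xop_k=\sqrt{\gamma/n}\,\left(\ketbra{f_k}{\mathbf{a}}+\ketbra{\mathbf{a}}{f_k}\right),\qquad k=1,\dots,n .
\eeq
Then $Q=q\cos\delta$. The block $\rop_\parallel$ of the state on the plane obeys
\beq
\frac{d\rop_\parallel}{dt}=-\frac\gamma2\{\ketbra{\mathbf{a}}{\mathbf{a}},\rop_\parallel\}+\frac\gamma n\left(1-\tr\rop_\parallel\right)\ketbra{\mathbf{a}}{\mathbf{a}}.
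\eeq
It therefore equals $\ketbra{\chi}{\chi}$ plus a positive operator of trace at most $n^{-1}\int\gamma\,dt$. By (\ref{eq:semi}), $\Fid^2\le(x_q+2\delta)^2+n^{-1}\int\gamma\,dt$. Letting $n\to\infty$ and then $\delta\to0$ proves sharpness.

\textit{The term $b$.} Subject a two-level system to $\sop_x$, $\sop_y$ and $\sop_z$ noise of equal strength $\eta$, so that $V=4\eta$ for every pure state. Let $\kappa=V/v$ be small and place the target at Fubini--Study distance $\kappa$. Then $Q_*=\kappa^2$ and $b=\kappa^2/4$. Driving at full speed and stopping halfway gives
\beq
\eps=\frac{1-e^{-\kappa^2}\cos\kappa}{2}=Q_*-b+O(\kappa^4).
\eeq
So $b$ cannot be multiplied by a constant smaller than one in (\ref{eq:twosided}).

\section{Non-Hermitian noise operators}
\label{app:lindblad}

Let $\Lin=\sum_k\mathcal{D}[\hat L_k]$ with $\mathcal{D}[\hat L]\rop=\hat L\rop\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\rop\}$. Let $\psi(t)$ be the noiseless pure state generated by $\Hop$, and put
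\begin{eqnarray}
c_k=\bra{\psi}\hat L_k\ket{\psi},\qquad \hat K=\frac i2\sum_k\left(c_k\hat L_k^\dagger-c_k^*\hat L_k\right),\nonumber\\
Q=\sum_k\int_0^{t_f}\|(\hat L_k-c_k)\psi\|^2dt .
\end{eqnarray}
This $Q$ is the modulus of the functional minimized in \cite{cangemi}. We claim that (\ref{eq:bound}) holds when the system is driven by $\Hop+\hat K$, with the $\hat L_k(t)$ unchanged.

Expanding the dissipator gives
\beq
-i[\hat K,\rop]+\sum_k\mathcal{D}[\hat L_k]\rop=\sum_k\mathcal{D}[\hat L_k-c_k]\rop .
\eeq
The positivity argument following (\ref{eq:jump}) then gives $\rop\ge\ketbra{\chi}{\chi}$, with $\Mop=\sum_k(\hat L_k-c_k)^\dagger(\hat L_k-c_k)$. Lemma \ref{lem} completes the proof. The term $\hat K$ is known from the theory of decoherence-free subspaces \cite{karasik,wu}, which is the case $Q=0$. It vanishes for Hermitian $\hat L_k$.

It cannot be omitted in general. For $\hat L=\sqrt\gamma\,\hat a$, $\Hop=0$ and a coherent state $\ket{\alpha}$ we have $Q=0$. Without $\hat K$, however, $\Fid^2=\exp[-|\alpha|^2(1-e^{-\gamma t_f/2})^2]$, which tends to zero for large $|\alpha|$.

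\section{The thermal oscillator}
\label{app:unbounded}

Work in the interaction picture, where the purification $\Psi$ of the thermal state is a fixed two-mode squeezed vacuum. For $\Xop=\hat q_I^2$, equation (\ref{eq:Y}) gives
\beq
\hat Y=\frac{\rho^2}{2m\omega_0}\left[2\hat c^\dagger\hat c+1+\frac{2r}{1+r^2}\left(e^{-2i\varphi}\hat c^{\dagger2}+e^{2i\varphi}\hat c^2\right)\right],
\eeq
where $\hat c$ is the ancilla mode. Thus $\hat Z=\Xop\otimes1-1\otimes\hat Y$ is quadratic.

The random unitary $\hat U(t)$ generated by $\sqrt{2\eta}\,\xi\hat Z$ is Gaussian. Its symplectic matrix solves a linear stochastic equation with bounded coefficients, and so has finite moments of all orders. Hence $\mathbb{E}\|\hat C\hat U\Psi\|^2$ is bounded on $[0,t_f]$ for every polynomial $\hat C$ in the mode operators. By It\^o's formula, $\chi=\mathbb{E}\,\hat U\Psi$ lies in the domain of $\hat Z^2$ and solves $\dot\chi=-\eta\hat Z^2\chi$. The proof of Lemma \ref{lem} therefore applies as written.

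The unitary $\hat U$ is a product of system and ancilla factors. Consequently $\hat\Sigma=\mathbb{E}\,\hat U\ketbra{\Psi}{\Psi}\hat U^\dagger$ reduces to the noisy state of the oscillator. Finally, $\bra{\Psi}\hat\Sigma\ket{\Psi}=\mathbb{E}|\bra{\Psi}\hat U\ket{\Psi}|^2\ge|\langle\Psi|\chi\rangle|^2$, and (\ref{eq:bound}) follows with $Q$ given by (\ref{eq:thermal}).

\end{document}
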